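\documentclass{amsart}

\usepackage{amsmath,amsfonts,mathrsfs,amssymb,amsthm,array}

\newcommand{\N}{\mathcal{H}}
\newcommand{\M}{{\mathscr{M}_{\N}}}
\newcommand{\CM}{{\overline{\mathscr{M}}_{\N}}}
\newcommand{\SQ}{\mathcal{Q}_{\N}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[An optimal upper bound for the dimension of $\M$]
{An optimal upper bound for the dimension of moduli spaces of curves
with prescribed Weierstrass semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10, 14H55; Secondary 14H20, 14H30}
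\keywords{Moduli spaces, Weierstrass gaps, totally ramified covers}

\begin{abstract}
In characteristic zero we bound the dimension of the moduli space of smooth
pointed curves with a given Weierstrass semigroup, symmetric or not, by an
explicit function of the genus, the multiplicity and the last gap. The bound is
attained for every possible value of these three invariants.
\end{abstract}

\maketitle

\section{Introduction}

Let $\N$ be a numerical semigroup of genus $g\geq1$, with multiplicity $m$ and
last gap $\ell$, and let $\M\subseteq\mathscr{M}_{g,1}$ be the locus of smooth
pointed curves with Weierstrass semigroup $\N$. We work over $\CC$. By the
Lefschetz principle our theorems hold over every algebraically closed field of
characteristic zero.

Two upper bounds for $\dim\M$ are classical. Counting branch points gives
$2g+m-3$ (Rauch \cite{Ra59}, Arbarello \cite{Ar74}). Deligne's formula
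\cite{Del73} gives $2g-2+\lambda(\N)$, where $\lambda(\N)$ is the type of $\N$
(Rim and Vitulli \cite{RV77}). This is $2g-1$ if $\N$ is symmetric, that is, if
$\ell=2g-1$. Lower bounds for nonempty $\M$ are due to Eisenbud and Harris
\cite{EH87}, Pflueger \cite{Pf18}, and Contiero, Fontes, Stevens and Vargas
\cite{CFSV}. Stevens \cite{St22} showed that the last of these is exact for
$g\leq7$.

For symmetric semigroups, Contiero and St\"ohr \cite{CS13} bound the larger
space $\CM$ of pointed Gorenstein curves by a quadratic quasi-cone $\SQ$: they
prove $\dim\CM\leq\dim\proj(\SQ)$. The right hand side has to be computed case
by case. They did so for one infinite family of multiplicity six, and two more
such families are treated in \cite{CFSV}.

Here we give a closed formula that applies to all semigroups. For a divisor $d>1$
of $m$ and an integer $\gamma$ put
\begin{align*}
B_d(\gamma)&:=3g-4-\ell+\fl{\ell/d}+d+m/d-(2d-1)\gamma,\\
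\bar\gamma_d&:=\max\{\,m/d-1,\ g-\ell+\fl{\ell/d}\,\}.
\end{align*}
We prove that
\[
\dim\M\ \leq\ \beta(g,m,\ell):=\max_{d\mid m,\ d\nmid\ell}B_d(\bar\gamma_d)
\]
(cf.\ Theorem \ref{upper}, which is somewhat finer), and that \emph{for every
triple $(g,m,\ell)$ that comes from a numerical semigroup, equality holds for
some semigroup with these invariants} (cf.\ Theorem \ref{sharp}). The term with
$d=m$ is
\[
B:=B_m(0)=3g-3+m-\ell+\fl{\ell/m},
\]
and it is the only term if $m$ is prime. For symmetric semigroups the bound reads
\[
\dim\M\leq\max_{d\mid m,\ d\nmid 2g-1}
\Bigl(g+d-2+\Bigl\lfloor\frac{2g-1}{d}\Bigr\rfloor
-2(d-1)\Bigl(\frac md-1\Bigr)\Bigr).
\]

For each triple we exhibit a semigroup $\N_{g,m,\ell}$ whose moduli space is
nonempty of pure dimension $B$ (cf.\ Theorem \ref{family}). The three families of
\cite{CS13,CFSV} are special cases with $m=6$ and $\ell=2g-1$. We also show that
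the ratio $\dim\CM/\dim\M$ is unbounded on these semigroups (cf.\ Theorem
\ref{compact}). Thus our bound does not extend to $\CM$, and it can be smaller
than $\dim\proj(\SQ)$ by an arbitrarily large factor. It is not exact for every
single semigroup: for $\langle6,7,8\rangle$ it gives $15$, while the dimension is
$14$ \cite{CFSV}.

The earlier result closest in form is that of Coppens \cite{Co88}, who prescribes
two nongaps where we prescribe a nongap and a gap. In Section \ref{secupper} we
differentiate with respect to branch points, as Rauch did. We combine this with a
version of the observation of Arbarello and Cornalba \cite{AC81} that a general
member of a family of birational maps cannot move to first order without moving
its image. The existence results come from smoothing singular covers, for which
the next section provides the tools.

\section{On totally ramified covers and their deformations}\label{seccovers}

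A \emph{pointed curve} $(C,P)$ is a complete integral curve with a smooth point.
Let $\N$ be its Weierstrass semigroup and $g$ its arithmetic genus. We write $R$
for the ring of functions regular outside $P$, $\deg F$ for the pole order of $F$
at $P$, and $R_N:=\{F\in R\mid\deg F\leq N\}$.

A rational differential $\eta$ is \emph{regular} at $Q$ if $\Res_Q(f\eta)=0$ for
all $f\in\LO_{C,Q}$, where $\Res_Q$ is the sum of the residues on the branches at
$Q$. By Riemann--Roch, the orders at $P$ of the everywhere regular differentials
are the integers $j-1$ with $j$ a gap. If $g\geq1$ we let $\ell$ be the last gap
and $\omega$ the regular differential of order $\ell-1$, which is unique up to a
scalar. We shall use the following remark.
\begin{equation}\label{pairs}
\text{If $j$ is a gap, each of the $\fl{j/2}+1$ sets $\{n,j-n\}$,
$0\leq n\leq j/2$, contains a gap.}
\end{equation}

By a \emph{cover} we mean a finite morphism $\pi:(C,P)\to(C',P')$ of degree
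$d\geq2$ onto a smooth pointed curve, with $\pi^*P'=dP$. We call it smooth if $C$
is smooth. Let $\gamma$ be the genus of $C'$ and $R'\subset R$ its ring. Choose a
local parameter $z$ at $P$ such that $z^d$ is a local parameter at $P'$. Then
$\frac1d\Tr$ extracts from a Laurent series in $z$ the terms with exponent
divisible by $d$, and it maps $R$ to $R'$. Hence the nongaps of $P$ divisible by
$d$ are exactly $d$ times the nongaps of $P'$, and so
\[
\gamma=\gamma_d(\N):=\#\{\text{gaps of $\N$ divisible by $d$}\}.
\]
Each of the other nongaps is the degree of a function of trace zero. For the same
reason, the order of a nonzero function of trace zero at any totally ramified
point is not divisible by $d$. We put
\[
b:=2g-1+d-2d\gamma\qquad\text{and}\qquad\nu:=\ell-\fl{\ell/d}-g+\gamma .
\]
For a smooth cover, $b$ is the degree of the ramification divisor outside $P$.
The integer $\nu$ counts the nongaps below $\ell$ that are not divisible by $d$.
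If $d\mid m$, then
\begin{equation}\label{count}
B_d(\gamma)=(2\gamma+m/d-3)+b-\nu .
\end{equation}

Let $E_N(\pi)$ be the space of those $F\in R_N$ for which
\[
\frac{\dd F}{\dd s}\,\omega\ \text{ is regular at every point }Q\neq P,
\]
where $s$ is a local parameter of $C'$ at $\pi(Q)$. It contains $R'\cap R_N$. We
call $\pi$ \emph{$N$-free} if $E_N(\pi)\subset R'$, or equivalently, if
$E_N(\pi)$ has no nonzero element of trace zero. We call $\pi$ \emph{free} if it
is $(\ell-1)$-free.

In all deformations below, $(C',P')$, $d$ and $g$ stay fixed. By semicontinuity
no $h^0(nP)$ increases under a small deformation. In particular, a multiplicity
divisible by $d$ is preserved.

\begin{prop}\label{deform}
Let $\pi$ be a cover of genus $g\geq1$ with last gap $\ell$.
\begin{enumerate}
\item[(a)] If $\pi$ is smooth, its small deformations with last gap $\ell$ depend
on at least $b-\nu$ moduli, as covers of $(C',P')$.
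\item[(b)] If $\pi$ is free and the singularities of $C$ are smoothable, then
$\pi$ deforms to smooth covers with last gap $\ell$. If moreover $\ell-1$ is a
nongap not divisible by $d$, then $\pi$ also deforms to smooth covers with last
gap $\ell-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q\neq P$ run through the points where $\pi$ is not \'etale, and let $s$ be a
local parameter at $\pi(Q)$. We choose finitely many germs of functions $f_{Qi}$
at $Q$. In case (a) we write $s=t^e$ and take $1,t,\dots,t^{e-2}$, which gives
$b$ germs in all. In case (b) we take enough elements of $\LO_{C,Q}$ to span all
the functionals
\begin{equation}\label{functional}
R_{\ell-1}\to\CC,\qquad
F\mapsto\Res_Q\Bigl(f\,\frac{\dd F}{\dd s}\,\omega\Bigr)\qquad(f\in\LO_{C,Q}).
\end{equation}
In case (b) we also choose a smoothing of each germ $(C,Q)$, with a common
parameter $\varepsilon$ and trivial if $Q$ is smooth, and we extend $s$ and the
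$f_{Qi}$ to its total space.

For small values of the parameters, the function $s+\sum_ic_{Qi}f_{Qi}$ makes the
deformed germ a finite cover of a fixed disc, unramified over a fixed boundary
annulus. Gluing along these annuli to the unchanged remainder of $C$, we get a
flat proper family of covers $C_\sigma\to C'$. Here $\sigma$ is $(c_{Qi})$ in
case (a) and $(\varepsilon,c_{Qi})$ in case (b). The fibres are reduced, and they
are irreducible since they have a single smooth point over $P'$. They are smooth
in case (a), and for $\varepsilon\neq0$ in case (b). A neighbourhood of $P$, with
its coordinate $z$, is the same in all of them.

The regular differentials on the $C_\sigma$ form a vector bundle of rank $g$.
Expand them as $\sum_{j\geq1}a_jz^{j-1}\dd z$. The coefficients $a_j$ indexed by
the gaps of $\N$ trivialize this bundle near $\sigma=0$. Let $\omega_\sigma$ be
the section with $a_\ell=1$ and $a_j=0$ for the other gaps, and scale $\omega$ so
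that $\omega=\omega_0$. Every regular differential of order at least $\ell-1$ on
$C_\sigma$ is a multiple of $\omega_\sigma$.

For each positive nongap $n<\ell$ choose $x_n\in R$ of degree $n$, with
$x_n\in R'$ if $d\mid n$. Regard it as a germ at $P$ and put
\[
\phi_n(\sigma):=\Res_P(x_n\omega_\sigma).
\]
This is a nonzero multiple of $a_n$ plus a combination of the $a_j$ with $j<n$.
So $\ord_P\omega_\sigma+1$ is the least $n$ with $\phi_n(\sigma)\neq0$, or is
$\ell$ if there is none. Thus the last gap of $C_\sigma$ is $\ell$ if all
$\phi_n(\sigma)$ vanish, and is $\ell-1$ if only $\phi_{\ell-1}(\sigma)$ is
nonzero. If $d\mid n$, then $x_n$ is regular on $C_\sigma\setminus\{P\}$, and
$\phi_n$ vanishes identically by the residue theorem. Only $\nu$ functions
remain.

In case (a) their zero set has dimension at least $b-\nu$. The critical values
determine a polynomial $t^e+c_{e-2}t^{e-2}+\dots+c_0$ up to finitely many choices,
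so each cover occurs only finitely often. This proves (a).

For (b) we differentiate at $\sigma=0$ with respect to one parameter $c=c_{Qi}$,
and write $f=f_{Qi}$. Along this axis the neighbourhood of $Q$ and the rest of
$C$ are both constant, and only the gluing varies, by $s\mapsto s+cf$. The
derivatives of $\omega_\sigma$ on these two pieces are regular differentials
$\dot\omega_{\rm in}$ and $\dot\omega_{\rm out}$, and on the annuli
\[
\dot\omega_{\rm in}=\dot\omega_{\rm out}+\dd(f\omega/\dd s).
\]
For $F\in R_{\ell-1}$, the residue theorem on both pieces and an integration by
parts give
\[
\Res_P(F\dot\omega_{\rm out})=\Res_Q\bigl(F\,\dd(f\omega/\dd s)\bigr)
=-\Res_Q\Bigl(f\,\frac{\dd F}{\dd s}\,\omega\Bigr).
\]
Suppose that all these derivatives of $\sum_{d\nmid n}\alpha_n\phi_n$ vanish. Then
$\sum\alpha_nx_n$ is killed by all the functionals \eqref{functional}, so it lies
in $E_{\ell-1}(\pi)\subset R'$, and all $\alpha_n$ are zero. Therefore
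$\varepsilon$ and the $\nu$ functions $\phi_n$ are part of a coordinate system at
$0$. We may give them arbitrary small values, and (b) follows.
\end{proof}

The next two lemmas produce singular covers to which the proposition applies.

\begin{lem}\label{node}
Let $\pi$ be a cover and $n$ its smallest nongap not divisible by $d$. By gluing
two smooth points of a fibre to a node one can obtain a cover with semigroup
$\N\setminus\{n\}$. If $n<\ell$ and $\pi$ is free, then the new cover is free.
\end{lem}

\begin{proof}
A function $f\in R$ of degree $n$ does not come from $C'$. So it separates two
points of some fibre along which $\pi$ is \'etale, and we glue these. Since
$R_{n-1}\subset R'$, no function of degree $n$ descends. The genus grows by one,
so the new semigroup is $\N\setminus\{n\}$. If $n<\ell$, then $\omega$ does not
change and $E_{\ell-1}$ can only shrink.
\end{proof}

\begin{lem}\label{pinch}
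Let $\tilde\pi:(\tilde C,P)\to(C',P')$ be a smooth cover of degree $d$, let
$\ell\geq1$, and let $\omega$ be a rational differential on $\tilde C$ of trace
zero with divisor
\[
(\ell-1)P-2\tilde\pi^*\Lambda-(\ell_1+1)O .
\]
Here $\Lambda$ is a sum of $\tau\geq0$ distinct points of $C'$ that are not branch
points. Either $O\neq P$ is a totally ramified point and $0<\ell_1<2d$, or
$\ell_1=-1$ and $O$ is absent. Put $g_1:=\fl{\ell_1/2}+1$. Then $\tilde\pi$ is the
normalization of a cover $\pi:C\to C'$ of genus $\fl{\ell/2}+1$ with last gap
$\ell$ and differential $\omega$. Its singularities are smoothable and lie over
$\Lambda$ and $\tilde\pi(O)$. Moreover:
\begin{enumerate}
\item[(i)] each $F\in R$ of trace zero vanishes on $\tilde\pi^*\Lambda+g_1O$;
\item[(ii)] each $F\in E_{\ell-1}(\pi)$ of trace zero vanishes on
$2\tilde\pi^*\Lambda+(\ell_1+1)O$.
\end{enumerate}
\end{lem}

\begin{proof}
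For $a\in\Lambda$ let $Z:=\tilde\pi^*a$, and for $a=\tilde\pi(O)$ let $Z:=g_1O$.
We replace the semilocal ring of the fibre over $a$ by
\[
\LO:=\CC\oplus\{f\mid f\text{ vanishes on }Z\text{ and }\Res(f\omega)=0\},
\]
the residues being summed over the fibre. This space contains all functions
vanishing on $2Z$, so it is a local ring. Its colength is $\deg Z$. Since
$\Tr\omega=0$ and $Z\leq\tilde\pi^*a$, the differential $\omega$ is regular for
$\LO$, and $\LO$ contains $\LO_{C',a}$. The degree of the divisor of $\omega$
shows that $\tilde C$ has genus $(\ell-\ell_1)/2-d\tau$. So $C$ has genus
$(\ell-\ell_1)/2+g_1=\fl{\ell/2}+1$. As $\omega$ is regular, $\ell$ is a gap, and
by \eqref{pairs} it is the last one. A function in $\LO$ is constant on the fibre,
and the constant is zero if the trace is zero. This gives (i).

Over $a\in\Lambda$ write $\omega=(c_is^{-2}+\cdots)\dd s$ on the $i$-th branch,
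with $c_i\neq0$. The residue condition reads $\sum c_if_i'(0)=0$, so the
singularity is the elliptic $d$-fold point of \cite{Sm11}. For $d=2$ it is a
tacnode. For $d\geq3$ it consists of $d$ general lines through the origin of
$\CC^{d-1}$, which form a hyperplane section of the cone over an elliptic normal
curve. In both cases it is smoothable. Let $F$ be as in (ii) and
$G:=\dd F/\dd s$. Regularity of $G\omega$ says that $\sum c_if_i'(0)=0$ implies
$\sum c_iG_i(0)f_i'(0)=0$. So $G_i(0)$ is independent of $i$, and it is zero
because $\Tr G=0$.

At $O$ the residue of $\omega$ is zero, so $\omega=t^{-\ell_1-1}\dd t$ in a
suitable analytic coordinate. Thus $\LO$ is analytically the monomial singularity
with gaps $1,\dots,g_1-1,\ell_1$. This semigroup is primitive (its last gap is
less than twice its multiplicity) and has weight $\ell_1-g_1\leq g_1-1$. By
Eisenbud--Harris \cite{EH87} and Komeda \cite{K91}, a primitive semigroup whose
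weight is less than its genus occurs on a smooth curve. By Pinkham \cite{Pi74},
the monomial curve of such a semigroup is smoothable.

Finally let $F\neq0$ be as in (ii) and $j:=\ord_OF$. Then $d\nmid j$, so
$(\dd F/\dd s)\omega$ has order $j-d-\ell_1-1$. By regularity no element of $\LO$
has order $\ell_1+d-j$. If $j\leq\ell_1$, this number is at least $d\geq g_1$ and
differs from $\ell_1$, a contradiction.
\end{proof}

\section{The upper bound}\label{secupper}

Consider an irreducible family of triples $(C,P,x)$ depending on $\delta$ moduli,
where $(C,P)\in\M$ and $x\in R$ has degree $m\geq2$. In the next proposition $m$
need not be the multiplicity. The geometric generic triple is defined over an
algebraically closed field $K$ of transcendence degree $\delta$ over $\CC$. By
Riemann's existence theorem only finitely many triples have given branch values.
So $K$ is algebraic over the field generated over $\CC$ by the finite branch
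values of $x$. The definitions of Section \ref{seccovers} make sense over $K$.

\begin{prop}\label{tower}
Let $(C,P,x)$ be the generic triple and $N\geq\ell-1$. Then at least one of the
following holds:
\begin{enumerate}
\item[(i)] $\delta\leq g-1+\max\{0,N-\ell\}-\fl{N/m}$;
\item[(ii)] $x$ factors through an $N$-free cover $\pi:C\to C'$ of some degree
$d\geq2$ dividing $m$, and $\delta\leq B_d(\gamma_d(\N))+2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L:=K(C)$ and let $T$ be the $\delta$-dimensional $K$-vector space of
$\CC$-derivations of $K$. Each $v\in T$ has a unique extension to a derivation
$\partial_v$ of $L$ with $\partial_vx=0$. By uniqueness, applied also in a Galois
closure, $\partial_v$ is $K$-linear in $v$, preserves every field between $K(x)$
and $L$, and commutes with the traces to these fields.

At $Q\neq P$ choose a formal parameter $z$ with $z^e=x-x(Q)$, and let $v^\sharp$
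apply $v$ to the coefficients of a series in $K((z))$. Note that $v^\sharp$ does
not lower orders. We have
\begin{equation}\label{local}
\partial_vF=v^\sharp F-v(x(Q))\,\frac{\dd F}{\dd x},
\end{equation}
since both sides extend $v$ and kill $x$. At $P$, with $z^m=1/x$, we have
$\partial_v=v^\sharp$.

For an intermediate field $L'=K(C')$, let $T(L')\subseteq T$ consist of the
derivations that kill all finite branch values of $x$ on $C'$. Then $T(K(x))=T$
and $T(L)=0$. For $v\in T(L')$ and $Q\neq P$ we note:
\begin{equation}\label{param}
\text{if $v(x(Q))\neq0$, then $x-x(Q)$ is a local parameter of $C'$ at the image
of $Q$.}
\end{equation}

We build a chain of fields, starting with $L_0:=K(x)$. Suppose that
$L_i=K(C_i)\neq L$ and that $\pi_i:C\to C_i$ is not $N$-free. Then we choose a
nonzero $F_i\in E_N(\pi_i)$ of trace zero and put $L_{i+1}:=L_i(F_i)$. The chain
ends with a field $L_k$ such that $L_k=L$ or $\pi_k$ is $N$-free.

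\smallskip
\emph{First case: $L_k=L$.} Let $W$ be the space of all $h\in L$ with
$\deg h\leq N$ such that $h\omega$ is regular outside $P$. By Riemann--Roch,
$\dim W=g+\max\{0,N-\ell\}$. By \eqref{local}, \eqref{param} and the definition of
$E_N(\pi_i)$, we have a linear map
\[
T(L_i)\longrightarrow W_i:=\{h\in W\cap L_{i+1}\mid\Tr_{L/L_i}h=0\},
\qquad v\mapsto\partial_vF_i .
\]
We claim that its kernel lies in $T(L_{i+1})$. Let $v\in T(L_i)$ and suppose that
$v(a)\neq0$ for a branch value $a$ of $x$ on $C_{i+1}$. Take a point of $C_{i+1}$
with parameter $z$, where $z^e=x-a$ and $e>1$. As $a$ is not a branch value on
$C_i$, we have $L_i\subset K((z^e))$. Since $F_i=\sum\alpha_jz^j$ generates
$L_{i+1}$ over $L_i$, there is a least $j$ with $e\nmid j$ and $\alpha_j\neq0$. By
\eqref{local} on $C_{i+1}$, the coefficient of $z^{j-e}$ in $\partial_vF_i$ is
$-v(a)\,j\alpha_j/e\neq0$. This proves the claim.

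Hence $\dim T(L_i)-\dim T(L_{i+1})\leq\dim W_i$. Since $W_i\subset L_{i+1}$ and
$W_i\cap L_i=0$, the spaces $W_i$ and the span of $1,x,\dots,x^{\fl{N/m}}$ form a
direct sum in $W$. Summing over $i$ gives (i).

\smallskip
\emph{Second case: $\pi:=\pi_k$ is $N$-free.} Put $C':=C_k$ and $T':=T(L_k)$. By
the Hurwitz formula $x$ has at most $2\gamma+m/d-1$ finite branch values on $C'$,
so $\dim T/T'\leq2\gamma+m/d-1$. By \eqref{count} it remains to show that
$\dim T'\leq b-\nu$.

Let $v\in T'$ and $F\in R_{\ell-1}$. The differential
$F\,\partial_v(\omega/\dd x)\,\dd x$ is regular at $P$. By \eqref{local}, its
residue at $Q\neq P$ is that of $-v(x(Q))\,F\,\dd(\omega/\dd x)$. The residue
theorem and an integration by parts give
\begin{equation}\label{residue}
\sum_{Q\neq P}v(x(Q))\,\Res_Q\Bigl(\frac{\dd F}{\dd x}\,\omega\Bigr)=0 .
\end{equation}
By \eqref{param}, only ramification points of $\pi$ contribute. At each
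ramification point $Q\neq P$, of index $e_Q$, choose a local parameter $s_Q$ of
$C'$, taking $x-x(Q)$ whenever this is one. Let $\mathcal P$ be the direct sum,
over these points, of the spaces of polar parts of differentials with pole order
at most $e_Q-1$. Then $\dim\mathcal P=b$. The polar parts of
$(\dd F/\dd s_Q)\omega$ define a map $R_{\ell-1}\to\mathcal P$ with kernel
$E_{\ell-1}(\pi)=R'\cap R_{\ell-1}$. Its image therefore has dimension $\nu$.

By \eqref{residue}, the functional $\sum_Qv(x(Q))\Res_Q$ on $\mathcal P$ kills
this image. If the functional is zero, then $v$ kills all finite branch values of
$x$ on $C$, so $v=0$. Hence $\dim T'\leq b-\nu$.
\end{proof}

To compare the terms, let $\psi(r):=\fl{r/d}-\fl{r/m}$. It counts the multiples of
$d$ in $[1,r]$ that are not multiples of $m$, so it is nondecreasing. We have
\begin{equation}\label{diff}
B_d(\gamma)-B=\psi(\ell)-(2d-1)\gamma-(d-1)(m/d-1).
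\end{equation}

\begin{thm}\label{upper}
For every numerical semigroup $\N$ of genus $g\geq1$, multiplicity $m$ and last
gap $\ell$,
\[
\dim\M\ \leq\ \max_{d\mid m,\ d\nmid\ell}B_d\bigl(\gamma_d(\N)\bigr)
\ \leq\ \beta(g,m,\ell).
\]
\end{thm}

\begin{proof}
Let $X$ be an irreducible component of $\M$. A function of degree $m$ is unique
up to affine substitutions, so the triples over $X$ have $\delta=\dim X+2$ moduli.
Apply Proposition \ref{tower} with $N=\ell-1$. Note that $B$ occurs in the first
maximum, because $m\nmid\ell$ and $\gamma_m(\N)=0$.

In case (i) we get $\dim X\leq g-3<B$, as $\ell\leq2g-1$. In case (ii) we are done
unless $d\mid\ell$. But then $\ell/d$ is a gap of $P'$, so
$\psi(\ell)\leq\ell/d<2\gamma$, and $B_d(\gamma)<B$ by \eqref{diff}.

For the second inequality we check that $\gamma_d(\N)\geq\bar\gamma_d$. Indeed,
$d,2d,\dots,m-d$ are gaps, and at most $\ell-\fl{\ell/d}$ gaps are not divisible
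by $d$.
\end{proof}

The table compares the first bound of the theorem with the quadratic bound and
with Deligne's. The values of $\dim\proj(\SQ)$ in the first six rows are taken
from \cite{CS13}. The last row is explained in the next section.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\N$ & $g$ & Theorem \ref{upper} & $\dim\proj(\SQ)$ & Deligne\\ \hline
$\langle6,8,9,10,11\rangle$ & $7$ & $13$ & $13$ & $13$\\ \hline
$\langle6,8,10,11,13\rangle$ & $8$ & $14$ & $14$ & $15$\\ \hline
$\langle7,9,10,11,12,13\rangle$ & $8$ & $15$ & $15$ & $15$\\ \hline
$\langle6,8,10,13,15\rangle$ & $9$ & $15$ & $15$ & $17$\\ \hline
$\langle6,9,10,13,14\rangle$ & $9$ & $15$ & $15$ & $17$\\ \hline
$\langle6,14,15,16,17\rangle$ & $13$ & $21$ & $21$ & $25$\\ \hline
$\N_{90,30,179}$ & $90$ & $123$ & $\geq182$ & $179$\\ \hline
\end{tabular}
\end{center}

\section{A family of semigroups of arbitrary multiplicity}\label{secfamily}

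Let $m\geq2$, $\ell\geq1$ and $g$ satisfy
\begin{equation}\label{range}
m\nmid\ell\qquad\text{and}\qquad\fl{\ell/2}+1\leq g\leq\ell-\fl{\ell/m}.
\end{equation}
The invariants of every numerical semigroup do so, and $g=\fl{\ell/2}+1$ is
allowed whenever $m\nmid\ell$. We define $\N_{g,m,\ell}\subset\mathbb N$ by
listing its $g$ gaps. First take the positive integers among
$\ell,\ell-m,\ell-2m,\dots$. Then complete the list with the smallest positive
integers that are congruent neither to $0$ nor to $\ell$ modulo $m$. Since these
integers meet each set $\{n,\ell-n\}$ once when $g=\fl{\ell/2}+1$, every positive
integer $n\leq\ell/2$ with $m\nmid n$ is a gap, for all $g$ in \eqref{range}.

Suppose that a cover of $\proj^1$ of degree $m$ has semigroup $\N_{g,m,\ell}$.
Then \emph{every small deformation with last gap $\ell$ has the same semigroup.}
Indeed, the integers $\ell-jm$ remain gaps because $m$ remains a nongap. Up to the
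largest of the other gaps, the only nongaps are the multiples of $m$, and this
persists by semicontinuity.

\begin{lem}\label{exist}
The set $\N_{g,m,\ell}$ is the Weierstrass semigroup of a smooth pointed curve.
Each component of the space of triples $(C,P,x)$ with this semigroup and
$\deg x=m$ has dimension at least $B+2$.
\end{lem}

\begin{proof}
Write $\ell=\ell_1+2m\tau$ with $0<\ell_1<2m$, and let $p$ be a polynomial of
degree $\tau$ with simple nonzero roots. We apply Lemma \ref{pinch} to the cover
$x=t^m$ of $\proj^1$, with $P=\infty$, $O=0$ and
\[
\omega=\frac{\dd t}{t^{\ell_1+1}\,p(x)^2}\,.
\]
The trace of $\omega$ is zero because $m\nmid\ell_1$. By part (ii) of the lemma,
an element of $E_{\ell-1}$ of trace zero has more than $\ell$ zeros, so it
vanishes. Thus the resulting cover is free. By part (i), all nongaps $\leq\ell/2$
are multiples of $m$. Also the integers $\ell-jm>0$ are gaps. Hence the semigroup
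is $\N_{\fl{\ell/2}+1,m,\ell}$.

Repeated use of Lemma \ref{node} gives a free cover with semigroup
$\N_{g,m,\ell}$, and Proposition \ref{deform}(b) smooths it. The last assertion
follows from Proposition \ref{deform}(a), since $b-\nu=B+2$ by \eqref{count}.
\end{proof}

\begin{lem}\label{compare}
If $\N=\N_{g,m,\ell}$ and $d$ is a divisor of $m$ with $1<d<m$, then
$B_d(\gamma_d(\N))\leq B$. The inequality is strict if $m\neq4$.
\end{lem}

\begin{proof}
We have $\gamma_d(\N)\geq\psi(\ell/2)$ and $\psi(\ell)\leq2\psi(\ell/2)+1$. So the
difference \eqref{diff} is at most $1-(d-1)(m/d-1)$.
\end{proof}

\begin{thm}\label{family}
Let $g\geq1$, $m$ and $\ell$ be the genus, the multiplicity and the last gap of
some numerical semigroup. Then $\N=\N_{g,m,\ell}$ has the same three invariants,
and $\M$ is nonempty of pure dimension
\[
3g-3+m-\ell+\fl{\ell/m}.
\]
\end{thm}

\begin{proof}
The given semigroup has among its $g$ gaps the integers $1,\dots,m-1$ and all
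$\ell-jm>0$. Hence so does $\N$, and its multiplicity is $m$. By Lemma
\ref{exist}, $\M$ is nonempty and its components have dimension at least $B$. By
Theorem \ref{upper} and Lemma \ref{compare} they have dimension at most $B$.
\end{proof}

\begin{cor}
If $\N=\langle6,2+6\tau,3+6\tau,4+6\tau,5+6\tau\rangle$ with $\tau\geq1$, then
\[
\dim\M=\dim\CM=8\tau+5 .
\]
\end{cor}

\begin{proof}
This semigroup is $\N_{6\tau+1,6,12\tau+1}$, so $\dim\M=8\tau+5$. The inequality
$\dim\CM\leq8\tau+5$ is proved in \cite[Section 4]{CS13}.
\end{proof}

For $\tau=2$ the dimension is thus $21$, and not $20$ as listed in the table of the
arXiv version of \cite{CS13}.

For large multiplicity the singular curves have many more moduli than the smooth
ones. The following construction uses Mumford's idea \cite{Mu75} of varying a
subring of a fixed normalization. Its singularities are modelled on cones over
self-associated point sets, whose moduli are counted by Stevens \cite{St25}.

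\begin{thm}\label{compact}
Let $m\geq6$ be even, let $g=3mk$ with $k\geq1$, and let $\N=\N_{g,m,2g-1}$. Then
\[
\dim\M=g+m-3+\frac{2g}{m}\,,\qquad\text{while}\qquad
\dim\proj(\SQ)\geq\dim\CM\geq\frac{(m-2)(m-4)}{12\,m}\;g .
\]
\end{thm}

\begin{proof}
By Theorem \ref{family} and \cite[Theorem 3.1]{CS13}, only the last inequality
needs a proof. Put $x:=t^m$ and let $V$ be the span of $t,\dots,t^{m-2}$, so that
$\CC[t]=\CC[x]\oplus V[x]\oplus t^{m-1}\CC[x]$. The coefficient of $t^{m-1}$ in a
product is a nondegenerate symmetric form on $V$. Its maximal isotropic subspaces
form a variety of pure dimension $(m-2)(m-4)/8$. Fix
$p=\prod_{j=1}^{2k}(x-a_j)$ with distinct $a_j\neq0$. For maximal isotropic
subspaces $U_1,\dots,U_{2k}$ put
\[
R:=\CC[x]\ \oplus\ p\cdot\{v\in V[x]\mid v(a_j)\in U_j\text{ for all }j\}
\ \oplus\ p^3t^{m-1}\CC[x].
\]
This $\CC[x]$-module contains $p^2V[x]$ and $p^3\CC[t]$. By isotropy, the last
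component of a product of two elements of the middle summand is divisible by
$p^3$. So $R$ is a ring. Its colength in $\CC[t]$ is
$2k\bigl(\frac32(m-2)+3\bigr)=g$, and it defines a pointed curve of genus $g$ with
$P=\infty$. The least nongap congruent to $-1$ modulo $m$ is $2g-1+m$. Thus $2g-1$
is a gap, the dualizing sheaf is $\LO((2g-2)P)$, and the curve is Gorenstein.

The semigroup is $\N$ as soon as all nongaps below $g$ are multiples of $m$. This
means that no nonzero $v\in V[x]$ of degree less than $k$ in $x$ satisfies
$v(a_j)\in U_j$ for all $j$. The condition is open. It holds when $V=U\oplus U'$
and each of $U,U'$ occurs $k$ times among the $U_j$.

Different tuples $(U_j)$ give different subrings. An isomorphism between two of
these pointed curves is an affine substitution of $t$ that permutes the roots of
$p(t^m)$, and there are only finitely many such substitutions. Hence
$\dim\CM\geq2k(m-2)(m-4)/8$.
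\end{proof}

\section{Attaining the bound}\label{secsharp}

It remains to realize the terms of $\beta(g,m,\ell)$ with $d<m$. For this we need
free covers of curves of positive genus.

\begin{lem}\label{relative}
Let $C'$ be a smooth curve of genus $\gamma\geq1$ and $P'$ a point with gaps
$1,\dots,\gamma$. Let $d\geq2$, $m:=d(\gamma+1)$ and $\ell>(3d-2)m$ with
$d\nmid\ell$. Suppose that $\ell$ is odd or prime to $d$. Then $(C',P')$ has a
free cover of degree $d$ with smoothable singularities, of genus $\fl{\ell/2}+1$,
multiplicity $m$ and last gap $\ell$.
\end{lem}

\begin{proof}
We shall apply Lemma \ref{pinch}. The least positive nongap divisible by $d$ will
be $m$. So for the multiplicity it suffices to show that functions of trace zero
have at least $m$ zeros. We use that $\operatorname{Pic}^0(C')$ is divisible, and
that a divisor class of degree at least $2\gamma$ contains a reduced divisor
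avoiding any given finite set.

\smallskip
\emph{First case: $\ell$ is prime to $d$.} Write
\[
\ell=d(d+1)\gamma+2d\tau+\ell_1\qquad\text{with }0<\ell_1<2d .
\]
The bound on $\ell$ gives $\tau\geq1$. Choose $O'$ and a divisor $\Lambda$ of
degree $\tau$ such that $P'+O'+\Lambda$ is reduced. There are a reduced divisor
$A$ of degree $d\gamma$, disjoint from these points, and a rational
$d$-differential $\eta$ with divisor
\[
(\ell-d)P'-(d-1)A-(\ell_1+d)O'-2d\Lambda ,
\]
since this expression has degree $d(2\gamma-2)$. Let $\tilde C$ be the smooth
cyclic cover on which $\eta=\omega^d$. It is totally ramified over $P'$, $A$ and
$O'$, and unramified elsewhere. The differential $\omega$ has trace zero and
divisor $(\ell-1)P-2\tilde\pi^*\Lambda-(\ell_1+1)O$. Let $\pi$ be the cover given
by Lemma \ref{pinch}.

A function $F\in R$ of trace zero vanishes over $A$ and over $\Lambda$, so it has
at least $d\gamma+d=m$ zeros. Suppose that moreover $0\neq F\in E_{\ell-1}(\pi)$.
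At a point over $A$ the order of $F$ is not divisible by $d$, and $\dd F/\dd s$ is
regular, so this order is at least $d+1$. Then $F$ has more than
$(d+1)d\gamma+2d\tau+\ell_1=\ell$ zeros, which is absurd. So $\pi$ is free.

\smallskip
\emph{Second case: $\ell$ is odd and $1<\gcd(\ell,d)<d$.} Then $d\geq6$. Put
\[
b:=\ell+d-2d\gamma\qquad\text{and}\qquad e:=d\lceil\gamma/2\rceil+1 .
\]
Choose an odd $\ell_D$ with $0<\ell_D<2d$ such that $w:=\ell_D+d$ satisfies
$ew\equiv b\pmod{2d}$. For even $d$ this is possible because $e$ is a unit modulo
$2d$ and $b$ is odd. For odd $d$ take $\ell_D\equiv\ell\pmod{2d}$. In both cases
$\ell_D\equiv\ell\not\equiv0\pmod d$. Write $b=ew+2d\tau$. From
\[
b>d\bigl((3d-4)(\gamma+1)+3\bigr)\qquad\text{and}\qquad
ew<3d\bigl(\tfrac12d(\gamma+1)+1\bigr)
\]
we get $2\tau>(\frac32d-4)(\gamma+1)$, and so $\tau>2(\gamma+1)$.

We first find an auxiliary cover of $\proj^1$. Let $g_D:=(\ell_D+1)/2$ and let
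$B_D$ be the value of $B$ for $(g_D,d,\ell_D)$. By Lemma \ref{exist} there is an
irreducible family of triples $(D,P_D,y)$ with semigroup $\N_{g_D,d,\ell_D}$ and
$\deg y=d$ that has $\delta\geq B_D+2\geq g_D+d$ moduli. Apply Proposition
\ref{tower} with $N=w+1$. Its case (i) would give $\delta\leq g_D+d-1$. In its
case (ii), a proper divisor of $d$ is excluded by Lemma \ref{compare}. So the
generic $y:D\to\proj^1$ is $(w+1)$-free. Its field of definition $K$ is
abstractly isomorphic to $\CC$, so such a cover exists over $\CC$. Let $R_D$ be
its ring and $\omega_D$ its differential, which vanishes only at $P_D$. The
function $h:=\dd y/\omega_D\in R_D$ has degree $w$, and its zero divisor is the
ramification divisor of $y$ outside $P_D$. Also $\Tr(1/h)=0$, because $\proj^1$
has no nonzero regular differential.

Choose $u\in R'$ with a pole of order $e$ at $P'$. After adding a constant, $u$
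and $y$ have no common finite branch value. Let $\tilde C$ be the normalization of
the curve $u=y$ in $C'\times D$. The affine part of that curve is smooth, with
ring $\tilde R=R'\otimes_{\CC[y]}R_D$. As $\gcd(d,e)=1$, there is a single point
$P$ at infinity, and $\tilde\pi:\tilde C\to C'$ is a cover of degree $d$.

Since $\tau\geq2\gamma$, there is a differential $\theta$ on $C'$ with divisor
$(2\gamma-2+2\tau)P'-2\Lambda$, where $\Lambda$ is reduced and avoids the branch
points of $\tilde\pi$. Then $\omega:=\tilde\pi^*\theta/h$ has trace zero. Its
divisor outside $P$ is $-2\tilde\pi^*\Lambda$, and its order at $P$ is
$d(2\gamma-1+2\tau)-1+ew=\ell-1$. Let $\pi$ be the cover given by Lemma
\ref{pinch} with $\ell_1=-1$. Functions of trace zero have at least $d\tau>m$
zeros.

To see that $\pi$ is free, let $F\in E_{\ell-1}(\pi)$ have trace zero. Choose
$\theta_1,\dots,\theta_e\in\Omega_{R'}$ whose orders $o_k$ at $P'$ represent the
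classes modulo $e$ and are maximal in their classes. They form a basis of
$\Omega_{R'}$ over $\CC[u]$, and $o_k\leq\gamma-1$. Since $F$ vanishes on
$2\tilde\pi^*\Lambda$, we can write
\[
F\theta=\sum_k\theta_kF_k\ \in\ \Omega_{R'}\otimes_{R'}\tilde R
\qquad\text{with }F_k\in R_D .
\]
The module $\Omega_{\tilde R/R'}=R'\otimes_{\CC[y]}\Omega_{R_D/\CC[y]}$ is
supported at the ramification points, where $\omega$ has neither zeros nor poles.
As $F\in E_{\ell-1}(\pi)$, the $R'$-linear derivation
$\tilde R\to\Omega_{\tilde R/R'}$ kills $F$. Since $\theta$ is regular at the
branch points and the $\theta_k$ form a basis, it kills each $F_k$. In other
words, $\dd F_k/\dd y\in R_D$.

The differential $F\omega=\sum_k\theta_kF_k/h$ is regular at $P$. Its nonzero
terms have the orders
\[
d(o_k+1)-1+e(w-\deg F_k),
\]
the degrees being taken on $D$. These are distinct modulo $e$, so all of them are
nonnegative. Hence $e(\deg F_k-w)<d\gamma<2e$, that is, $\deg F_k\leq w+1$. As $y$
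is $(w+1)$-free, each $F_k$ lies in $\CC[y]$. So $F$ comes from $C'$, and having
trace zero, it vanishes.
\end{proof}

\begin{thm}\label{sharp}
Let $g\geq1$, $m$ and $\ell$ be the genus, the multiplicity and the last gap of
some numerical semigroup. Then
\[
\max_{\N}\ \dim\M=\beta(g,m,\ell),
\]
where $\N$ runs through the numerical semigroups with these three invariants.
\end{thm}

\begin{proof}
By Theorem \ref{upper} we only have to attain the bound. If $\beta(g,m,\ell)=B$,
Theorem \ref{family} does so. Otherwise $\beta(g,m,\ell)=B_d(\gamma)>B$ for some
proper divisor $d$ of $m$ with $d\nmid\ell$, where $\gamma:=\bar\gamma_d$. Put
$m':=m/d$, so that $\gamma\geq m'-1\geq1$. By \eqref{diff},
\[
\psi(\ell)>(2d-1)\gamma+(d-1)(m'-1)\geq(3d-2)(m'-1)=\psi\bigl((3d-2)m\bigr).
\]
Hence $\ell>(3d-2)m$, and also $\ell\geq d\,\psi(\ell)>2d\gamma$.

Let $Y\subseteq\mathscr M_{\gamma,1}$ be the locus where the gaps are the first
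$\gamma$ positive integers not divisible by $m'$. By Theorem \ref{family} it has
dimension $2\gamma+m'-3$. We claim that each $(C',P')\in Y$ has a smooth cover of
degree $d$ with invariants $(g,m,\ell)$. The number
$\nu=\ell-\fl{\ell/d}-g+\gamma$ is nonnegative, and by the definition of
$\bar\gamma_d$ we have $\nu=0$ or $\gamma=m'-1$.

Suppose that $\nu=0$. Start with a cyclic cover of degree $d$ that is totally
ramified over $P'$ and one more point, and unramified elsewhere. It has genus
$d\gamma$, so its gaps are less than $\ell$. Apply Lemma \ref{node} until all
positive integers $\leq\ell$ not divisible by $d$ are gaps. The result has
invariants $(g,m,\ell)$, and it is free because $R_{\ell-1}\subset R'$.
Proposition \ref{deform}(b) smooths it.

Suppose that $\gamma=m'-1$. If $\ell$ is odd or prime to $d$, take the cover of
Lemma \ref{relative} and raise its genus to $g$ by Lemma \ref{node}. As
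$\nu\geq0$, only nongaps below $\ell$ are removed. So the cover stays free, and
Proposition \ref{deform}(b) smooths it.

If $\ell$ is even and not prime to $d$, then $d\nmid\ell+1$. We take the cover of
Lemma \ref{relative} with last gap $\ell+1$. It has genus $\ell/2+1\leq g$, and
$\ell$ is a nongap by symmetry. We raise its genus to $g$ as before. This leaves
$\nu+1\geq1$ nongaps below $\ell+1$ that are not divisible by $d$. Since the
smallest ones are removed first, $\ell$ is still a nongap. The second assertion of
Proposition \ref{deform}(b) now gives a smooth cover with last gap $\ell$. In each
case the multiplicity remains $m$, and the claim is proved.

By Proposition \ref{deform}(a) and \eqref{count}, the smooth covers of degree $d$
with invariants $(g,m,\ell)$ and with target in $Y$ depend on at least
\[
(2\gamma+m'-3)+b-\nu=B_d(\gamma)
\]
moduli. A given $(C,P)$ is the source of only finitely many of them. Indeed,
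$\CC(C')$ is one of the finitely many fields between $\CC(C)$ and the field
generated by $R_m$, and $(C',P')$ has finitely many automorphisms. So the locus in
$\mathscr M_{g,1}$ with multiplicity $m$ and last gap $\ell$ has dimension at
least $\beta(g,m,\ell)$. It is a finite union of spaces $\M$, and one of these
attains the bound.
\end{proof}

\end{document}
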